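\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\dom}{\operatorname{dom}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[theo]{Example}
\newtheorem{defin}[theo]{Definition}

\title{Covariant Derivations on the Quantum Disk:\\ A Short Proof of the No-Go Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Klimek, McBride, Rathnayake, Sakai and Wang that implementations of covariant derivations on the quantum disk, in the GNS spaces of faithful normal invariant states, do not have compact parametrices. The proof consists of two telescoping sums and one explicit sequence of test vectors, and it removes the assumption $\beta_\infty\neq0$ from the theorem.
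\end{abstract}

\section{Introduction}

Unbounded derivations of a $C^*$-algebra play the role of vector fields on a noncommutative space, and the operators implementing them are candidates for first-order differential operators. Such an operator $D$ can serve in an even spectral triple \cite{Connes} only if it has \emph{compact parametrices}, which means that $(I+D^*D)^{-1/2}$ and $(I+DD^*)^{-1/2}$ are both compact.

On the ordinary disk the d-bar operator acquires this property once suitable boundary conditions are imposed. Klimek, McBride, Rathnayake, Sakai and Wang \cite[Theorem~7.4]{KMRSW} found that its analogs on the quantum disk do not. These analogs are the implementations of covariant derivations in the GNS space of a faithful normal invariant state, and the theorem covers every closed operator between the minimal and the maximal one. Its proof goes through nine lemmas. They determine the kernels and cokernels of the Fourier components of $D$, invert the components, estimate their coefficients, and finally describe their spectra by the method used for the Ces\`aro operator in~\cite{BHS}. The contradiction comes from a classification of the possible spectra of operators with compact parametrices. The quantum annulus is treated in~\cite{KMR}.

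A topological explanation was found later, see \cite{KMP} and the introduction of~\cite{KMS}. An even K-homology class of the Toeplitz algebra restricts to zero on the compact operators, whereas an implementation of a covariant derivation pairs nontrivially with a minimal projection. This argument is quick to state, but it rests on the K-homology of the Toeplitz extension and on the index pairing for unbounded operators, and what it excludes is a spectral triple. To deduce the theorem above from it one must also show that the algebra preserves the domain of every admissible operator, for instance by identifying the minimal and maximal domains (for the annulus, compare \cite[Section~3]{KMS}).

The purpose of this paper is to prove the theorem directly from the definition of compactness. In a rescaled basis $D$ is a difference operator with coefficients $\pm1$, and so is $D^*$ in the dual basis. One telescoping sum for each of them bounds the scaling factors along a diagonal, and with those bounds we write down a sequence of vectors that violates compactness. No Fredholm theory, index, inverse operator or spectrum is involved, and the domain of $D$ never has to be determined. The argument applies to all covariant derivations, including those with $\beta_\infty=0$, which are excluded in \cite[Theorem~7.4]{KMRSW}.

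Several ingredients are borrowed. Absorbing the weight into the coefficients, and removing zero coefficients by a bounded perturbation, are steps of \cite[Section~7.2]{KMRSW}. Our scaling factors are the formal solutions of \cite[Lemma~7.10]{KMRSW}. Their truncations occur in the proof of Lemma~7.11 of that paper, and polynomial bounds for them are obtained in its Lemma~7.12, by way of the Fredholm property and explicit inverses. The idea of turning a polynomially bounded solution into a Weyl sequence is due to Shnol~\cite{Sh}; see also \cite{Si}, where weighted $L^2$ spaces are used, and \cite{HK} for graphs. The contribution here is the observation that the bounds follow at once from telescoping, and that a Shnol-type argument then replaces all of the remaining analysis.

Section~\ref{sec2} illustrates the test vectors on the half-line. Section~\ref{sec3} fixes the notation for the quantum disk, and Section~\ref{sec4} computes the matrices of $D$ and $D^*$. The theorem is stated and proved in Section~\ref{sec5}. The one general fact about compact parametrices that we use is proved in Appendix~\ref{appA}.

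\section{Commutative example}\label{sec2}

The obstruction to compactness that we look for is the following.

\begin{defin}
A \emph{singular sequence} for an operator $T$ in a Hilbert space is a sequence of unit vectors $f_N\in\dom T$ such that $f_N\to0$ weakly and $\sup_N\|Tf_N\|<\infty$.
\end{defin}

Adding a bounded operator to $T$ does not change its singular sequences. If $D$ has compact parametrices, then neither $D$ nor $D^*$ has a singular sequence, by Proposition~\ref{weyl}. The next example serves only as motivation.

\begin{Example}\label{model}
Let $h$ be a continuous function with $0<c\le h(t)\le C(1+t)^m$ for $t\ge0$, and let $D=(1+t)\frac{d}{dt}$ on its maximal domain in $L^2([0,\infty),h(t)^2dt)$. For $p=m+1$ and $N\geq1$ the functions
\[
\phi_N(t)=(1+t/N)^{-p}
\]
belong to this space and satisfy $|D\phi_N|\le p\,\phi_N$. They increase to the constant function $1$, which has infinite norm. Hence $\phi_N/\|\phi_N\|$ is a singular sequence.
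\end{Example}

On the quantum disk the counterpart of $h$ is at first an arbitrary positive sequence. We will see that compact parametrices would force it to obey bounds of exactly this kind.

\section{Quantum disk}\label{sec3}

We keep the notation of \cite{KMRSW}. Write $\N=\{0,1,2,\dots\}$, and define operators on the standard basis $\{E_k\}$ of $\ell^2(\N)$ by $UE_k=E_{k+1}$ and $\K E_k=kE_k$. The quantum disk is the Toeplitz algebra $A=C^*(U)$. It contains the algebra $\mathcal A$ of polynomials in $U$ and $U^*$. This in turn contains the algebra $\mathcal A_0$ of operators $f$ with finitely many nonzero matrix entries $f_{j,k}=\langle E_j,fE_k\rangle$. Inner products are linear in the second variable.

The faithful normal states that are invariant under the rotations $U\mapsto e^{i\theta}U$ are $\tau_w(f)=\operatorname{tr}(w(\K)f)$, where $w(k)>0$ and $\sum_kw(k)=1$. The GNS space $H_{\tau_w}$ is the completion of $A$ in the norm
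\[
\|f\|^2=\tau_w(f^*f)=\sum_{j,k\ge0}w(k)|f_{j,k}|^2 .
\]
The isometry $f\mapsto\big(\sqrt{w(k)}\,f_{j,k}\big)$ carries $\mathcal A_0$ onto the finitely supported arrays, so it identifies $H_{\tau_w}$ with $\ell^2(\N^2)$. Thus $H_{\tau_w}$ has an orthonormal basis $\{e_{j,k}\}\subset\mathcal A_0$ such that
\begin{equation}\label{coord}
\langle e_{j,k},f\rangle=\sqrt{w(k)}\,f_{j,k},\qquad f\in H_{\tau_w}.
\end{equation}
Terms with an index equal to $-1$ are always understood to be zero.

\section{Implementations of covariant derivations}\label{sec4}

Let $\beta\colon\N\to\C$ be a sequence whose increments $\beta(k)-\beta(k-1)$ converge to a limit $\beta_\infty\in\C$. The increments are then bounded, so there is $L\ge1$ with
\begin{equation}\label{growth}
|\beta(k)|\le L(k+1),\qquad k\in\N.
\end{equation}
Let $\alpha\colon\N\to\C$ satisfy $\sum_k|\beta(k)-\alpha(k)|^2w(k)<\infty$, and define $D_{\beta,\alpha,w}\colon\mathcal A\to H_{\tau_w}$ by
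\[
D_{\beta,\alpha,w}f=U\beta(\K)f-fU\alpha(\K).
\]
These are the operators in the no-go theorem. By \cite[Propositions~4.2 and~6.6]{KMRSW}, the covariant derivations $\mathcal A\to A$ are the maps $f\mapsto[U\beta(\K),f]$, and the $D_{\beta,\alpha,w}$ are their covariant implementations in $H_{\tau_w}$. That classification explains the terminology and is not used below.

The closures of $D_{\beta,\alpha,w}$ on $\mathcal A_0$ and on $\mathcal A$ are denoted by $D^{\min}_{\beta,\alpha,w}$ and $D^{\max}_{\beta,\alpha,w}$ respectively. We also put $\tilde\alpha(k)=\alpha(k)\sqrt{w(k)/w(k+1)}$.

\begin{prop}\label{matrix}
If $D^{\min}_{\beta,\alpha,w}\subset D\subset D^{\max}_{\beta,\alpha,w}$, then every $e_{j,k}$ lies in $\dom D\cap\dom D^*$, and
\begin{align*}
De_{j,k}&=\beta(j)e_{j+1,k}-\tilde\alpha(k-1)e_{j,k-1},\\
D^*e_{j,k}&=\overline{\beta(j-1)}\,e_{j-1,k}-\overline{\tilde\alpha(k)}\,e_{j,k+1}.
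\end{align*}
\end{prop}

\begin{proof}
For $f\in\mathcal A$ the $(j,k)$ entry of $D_{\beta,\alpha,w}f$ is $\beta(j-1)f_{j-1,k}-\alpha(k)f_{j,k+1}$. By \eqref{coord} this reads
\[
\big\langle e_{j,k},D^{\max}_{\beta,\alpha,w}f\big\rangle=\beta(j-1)\langle e_{j-1,k},f\rangle-\tilde\alpha(k)\langle e_{j,k+1},f\rangle .
\]
The identity passes to limits in the graph norm, so it holds for all $f\in\dom D$. This gives the assertions about $D^*$. The basis vectors belong to $\mathcal A_0\subset\dom D$, and substituting them for $f$ gives the formula for $D$.
\end{proof}

\section{Compactness of parametrices}\label{sec5}

We now come to the no-go theorem. The case $\beta_\infty\ne0$ is \cite[Theorem~7.4]{KMRSW}.

\begin{theo}\label{main}
Let $\beta$, $\alpha$ and $w$ be as above, with any value of $\beta_\infty$. If $D$ is a closed operator in $H_{\tau_w}$ with $D^{\min}_{\beta,\alpha,w}\subset D\subset D^{\max}_{\beta,\alpha,w}$, then $D$ does not have compact parametrices.
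\end{theo}

\begin{proof}
Suppose that it does. We rescale the basis, bound the scaling factors on one diagonal, and then build a singular sequence on that diagonal as in Example~\ref{model}.

Let $b_j$ and $a_k$ be the sequences $\beta(j)$ and $\tilde\alpha(k)$ with every zero replaced by $1$. By \eqref{growth} we have $|b_j|\le L(j+1)$. Making this replacement in Proposition~\ref{matrix} adds to $D$ a difference of two weighted shifts with weights in $\{0,1\}$, which is a bounded operator. We obtain a closed operator $T$ with
\[
Te_{j,k}=b_je_{j+1,k}-a_{k-1}e_{j,k-1},\qquad
T^*e_{j,k}=\overline{b_{j-1}}\,e_{j-1,k}-\overline{a_k}\,e_{j,k+1},
\]
and, by Proposition~\ref{weyl}, \emph{neither $T$ nor $T^*$ has a singular sequence}.

With empty products equal to $1$, set
\[
x_{j,k}=\frac{b_0\cdots b_{j-1}}{a_0\cdots a_{k-1}},\qquad
u_{j,k}=x_{j,k}\,e_{j,k},\qquad
v_{j,k}=e_{j,k}/\overline{x_{j,k}} .
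\]
Since $x_{j+1,k}=b_jx_{j,k}$ and $x_{j,k+1}=x_{j,k}/a_k$, the coefficients disappear:
\begin{equation}\label{diff}
Tu_{j,k}=u_{j+1,k}-u_{j,k-1},\qquad T^*v_{j,k}=v_{j-1,k}-v_{j,k+1}.
\end{equation}

\begin{lem}\label{bounds}
There are $n\ge1$ and $c>0$ such that the numbers $h_k=|x_{k+n,k}|$ satisfy $h_k\ge c$ for all $k$, and $h_k=O(k^{2n})$ as $k\to\infty$.
\end{lem}

\begin{proof}
For $m\in\Z$ let $F_m$ be the linear span of the $e_{j,k}$ with $j-k=m$. For all but finitely many $m$ we have
\begin{equation}\label{below}
\|Tf\|\ge\|f\|\quad\text{and}\quad\|T^*f\|\ge\|f\|\qquad\text{for all }f\in F_m .
\end{equation}
Otherwise one of the two inequalities would fail for unit vectors from infinitely many of the spaces $F_m$. Those vectors are orthonormal, so they would form a singular sequence.

Choose $n\ge1$ such that \eqref{below} holds for $m=\pm(n-1)$. By \eqref{diff} the following sums telescope:
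\[
T\sum_{i=0}^{k}u_{i+n-1,i}=u_{k+n,k},\qquad
T^*\sum_{i=0}^{k}v_{i,i+n-1}=-v_{k,k+n}.
\]
Each sum has orthogonal terms, so its norm is at least that of its first term. Therefore \eqref{below} gives, for all $k\ge0$,
\[
|x_{k+n,k}|\ge|x_{n-1,0}|,\qquad |x_{k,k+n}|\le|x_{0,n-1}| .
\]
The first inequality is the required lower bound. The second shows that, for $k\ge n$,
\[
h_k=|b_{k-n}\cdots b_{k+n-1}|\,|x_{k-n,k}|\le L^{2n}(k+n)^{2n}|x_{0,n-1}| .\qedhere
\]
\end{proof}

Fix this $n$ and let $p=2n+2$. For $N>n$ define
\[
\phi_N(k)=(1+k/N)^{-p},\qquad f_N=\sum_{k\ge0}\phi_N(k)\,u_{k+n,k}.
\]
For each $N$ the series converges, because its terms have norms $\phi_N(k)h_k=O(k^{-2})$. We claim that $f_N/\|f_N\|$ is a singular sequence for $T$.

Applying \eqref{diff} to a partial sum gives
\begin{equation}\label{parts}
T\sum_{k=0}^{M}\phi_N(k)u_{k+n,k}
=\sum_{k=0}^{M-1}\big(\phi_N(k)-\phi_N(k+1)\big)u_{k+n+1,k}+\phi_N(M)u_{M+n+1,M}.
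\end{equation}
By the mean value theorem and the bound on $b_j$,
\[
0\le\phi_N(k)-\phi_N(k+1)\le\frac{p\,\phi_N(k)}{k+N},\qquad
\|u_{k+n+1,k}\|=|b_{k+n}|\,h_k\le L(k+N)h_k .
\]
Thus the $k$-th term of the orthogonal sum on the right of \eqref{parts} has norm at most $pL\,\phi_N(k)h_k$, and the remaining term has norm $O(M^{-1})$ for fixed $N$. Since $T$ is closed, letting $M\to\infty$ yields
\[
f_N\in\dom T,\qquad \|Tf_N\|\le pL\,\|f_N\| .
\]

Finally, the terms with $k<N$ show that $\|f_N\|^2\ge4^{-p}c^2N\to\infty$, while each coordinate of $f_N$ stays bounded as $N\to\infty$ because $0<\phi_N\le1$. So the unit vectors $f_N/\|f_N\|$ tend to zero coordinatewise, and hence weakly. They form a singular sequence for $T$, which is a contradiction.
\end{proof}

Only Proposition~\ref{matrix} and the bound \eqref{growth} were used. The conclusion therefore holds for any closed operator on $\ell^2(\N^2)$ that satisfies the two formulas of that proposition with $\beta(k)=O(k)$, whatever the sequence $\tilde\alpha$, and even if the increments of $\beta$ are unbounded.

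\appendix
\section{Appendix}\label{appA}

The following standard observation is included to keep the paper self-contained.

\begin{prop}\label{weyl}
If a closed, densely defined operator $D$ has compact parametrices, then neither $D$ nor $D^*$ has a singular sequence.
\end{prop}

\begin{proof}
Let $S=(I+D^*D)^{-1/2}$. As for any closed, densely defined operator, $\dom S^{-1}=\dom D$ and $\|S^{-1}f\|^2=\|f\|^2+\|Df\|^2$. Hence unit vectors $f_N\in\dom D$ satisfy
\[
1=\big\langle Sf_N,S^{-1}f_N\big\rangle\le\|Sf_N\|\,\big(1+\|Df_N\|^2\big)^{1/2}.
\]
If $f_N\to0$ weakly, then $\|Sf_N\|\to0$ because $S$ is compact, and so $\|Df_N\|\to\infty$. Since $D^{**}=D$, the same argument with $(I+DD^*)^{-1/2}$ applies to $D^*$.
\end{proof}

\end{document}
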